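# Lyapunov Spectrum of Many Particle Systems at Low Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clock model gives the largest Lyapunov exponent of a dilute gas as $-w\nu\ln\tilde n$, with $\nu$ the collision frequency and $\tilde n$ the reduced density. This result is extended to the whole spectrum of $N$ hard spheres in $d$ dimensions, with exact linearized collisions and a collision sequence that obeys the Stoßzahlansatz. Every exponent is proved to have a limiting coefficient of $-\nu\ln\tilde n$. The coefficient is positive for exactly $(d-1)\lfloor N/2\rfloor$ exponents, and all other nonnegative exponents are $O(\nu)$. For a velocity independent collision frequency the $k$-th coefficient is $w-(w-1)\pi^2/[2\ln^2(N/k)]$, with $w=4.311\ldots$, up to an error of smaller order as $N/k\to\infty$. The spectrum therefore has an essential singularity at its upper edge.

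---

Kinetic theory has given access to three features of the Lyapunov spectrum of a dilute hard sphere gas: the sum of the positive exponents [1], the smallest positive exponents [2], and the largest one. For the last of these, Van Zon, Van Beijeren and Dellago [3] sharpened an estimate of Krylov [4] by means of a clock model. They found

$$\lambda_1\simeq-w_N\,\nu\ln\tilde n,\qquad w_N\simeq w-\frac{(w-1)\pi^2}{2\ln^2(N/2)},\qquad w=\min_{\gamma>0}\frac{2e^\gamma-1}{\gamma}=4.311\ldots\tag{1}$$

Later work included the velocity dependence of the collision frequency [5] and the next term in the density [6], again for $\lambda_1$ only.

Here we treat all the exponents. We assume the Stoßzahlansatz, as in Ref. [3], and make no further approximation. The sum of the $k$ largest exponents is the growth rate of a determinant, whose terms can cancel. The main task is to show that they do not. After that, the problem reduces to counting collisions along several paths at once.

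Take $N\ge2$ spheres of diameter $\sigma$ and unit mass in $d\ge2$ dimensions. Their velocities $V=(v_1,\dots,v_N)$ lie on the sphere $\sum v_i=0$, $\sum|v_i|^2=dN$. We impose the Stoßzahlansatz in Kac's form [7]. A pair $(i,j)$ with relative velocity $v=v_i-v_j$ collides with unit normal $n$, where $n\cdot v<0$, at a rate proportional to

$$|n\cdot v|\,dn\quad\text{(hard sphere rates)}\qquad\text{or}\qquad\frac{|n\cdot v|}{|v|}\,dn\quad\text{(mean field rates)}.$$

The first choice underlies the Monte Carlo method for Lyapunov spectra [8]. With the second, the collision frequency does not depend on the velocities, as in Ref. [3]. In both cases the uniform distribution of $V$ is stationary. We measure time in units of $1/\nu$, so that there are on average $N/2$ collisions per unit time. The process then does not depend on the density, while $\sigma$ is proportional to $\tilde n$. We put $\Lambda=1/\sigma$, so that $\ln\Lambda=-\ln\tilde n+O(1)$.

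Let $x=(\delta r_1,\dots,\delta r_N)$ and $y=(\delta v_1,\dots,\delta v_N)$. A free flight and a collision act on these deviations as [3,9]

$$\mathsf F(\tau)(x,y)=(x+\tau y,\;y),\qquad \mathsf T(z)(x,y)=\big(\mathsf Rx,\;\mathsf R(y+z\mathsf Kx)\big),$$

with $z=\Lambda$ and

$$\mathsf R=1-bb^T\otimes nn^T,\qquad \mathsf K=\frac{bb^T\otimes\mathsf A^T\mathsf A}{-n\cdot v},\qquad \mathsf A=(n\cdot v)1-vn^T.\tag{2}$$

Here $b\in\mathbb R^N$ has entries $+1$ at $i$, $-1$ at $j$ and zero elsewhere. The matrix $\mathsf R$ is the reflection that also gives the outgoing velocities $\mathsf RV$. The matrix $\mathsf K$ is positive semidefinite of rank $d-1$.

Number the collisions by $c$, and let $\tau_c$ be the time between collisions $c-1$ and $c$. With $\mathsf Y_M(z,\tau)=\mathsf T_M(z)\mathsf F(\tau_M)\cdots\mathsf T_1(z)\mathsf F(\tau_1)$, the exponents $\lambda_1\ge\lambda_2\ge\cdots$ are given by

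$$\Gamma_k\equiv\lambda_1+\dots+\lambda_k=\frac N2\lim_{M\to\infty}\frac1M\big\langle\ln\|\wedge^k\mathsf Y_M(\Lambda,\tau)\|\big\rangle .$$

The brackets denote the average over the stationary collision sequence, and $\wedge^k$ is the matrix of $k\times k$ minors. The maps are symplectic, so $\lambda_1,\dots,\lambda_{dN}$ are nonnegative and the others are their negatives.

We will prove three statements, in which we restore $\nu$. First, for either choice of rates and every $N$, the limits

$$w_{N,k}=\lim_{\tilde n\to0}\frac{\lambda_k}{-\nu\ln\tilde n}\quad\text{exist, and}\quad w_{N,1}=\dots=w_{N,d-1}=w_N.\tag{3}$$

Here $w_N$ is the exact speed of the clock model driven by the same collisions. In that model two colliding particles both set their watches to the larger reading plus one. Second, for either choice of rates and with $k_0=(d-1)\lfloor N/2\rfloor$,

$$w_{N,k}>0\ \ (k\le k_0),\qquad \lambda_k=O(\nu)\ \ (k_0<k\le dN),\qquad\sum_{k\le k_0}w_{N,k}=\frac{(d-1)N}2 .\tag{4}$$

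Third, for mean field rates and large $L=\ln(N/k)$,

$$w_{N,k}=w-\frac{(w-1)\pi^2}{2L^2}+O\!\left(\frac{\ln L}{L^3}\right),\tag{5}$$

where the constant in the error term depends only on $d$. For $k=1$ these statements reproduce Eq. (1).

We begin with the existence of the limits. Until we turn to Eq. (5), constants $C$ may depend on $N$ and $d$, but not on $M$ or on $\Lambda\ge1$. Call the sequence of velocities, pairs and normals the *record*. The total collision rate is bounded above and away from zero on the velocity sphere. Hence $V$ just before a collision has a bounded density, and so do the next pair and normal given $V$. In particular $\ln(1+\|\mathsf K\|)$ has finite moments. Given the record, the $\tau_c$ are independent exponential variables with rates in a fixed compact subinterval of $(0,\infty)$.

For a polynomial $p$ with roots $\zeta$, the triangle inequality gives

$$|p(t)|\ge|p(t^*)|\prod_\zeta\left(1+\frac{|t-t^*|}{|t-\zeta|}\right)^{-1}.\tag{6}$$

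If $t$ is one of our exponential variables and $|t^*|\le2$, the logarithm of each factor has a mean bounded uniformly in $\zeta$. So $\langle\ln|p(t)|\rangle\ge\ln|p(t^*)|-C\deg p$. This allows us to replace the random times by the most favorable complex ones. Define

$$\Psi_M(\Lambda)=\Big\langle\ln\max_{|z|\le\Lambda,\ |\tau_c|\le2}\|\wedge^k\mathsf Y_M(z,\tau)\|\Big\rangle .$$

The maximum is attained with $|z|=\Lambda$. Multiplying $x$ by a phase $\omega$ turns $\mathsf Y_M(z,\tau)$ into $\mathsf Y_M(z/\omega,\omega\tau)$, so it is attained with $z=\Lambda$.

Each minor has degree at most $k$ in each $\tau_c$. Take the largest minor at the maximizing times, and replace these times one by one with the random ones. This gives $\langle\ln\|\wedge^k\mathsf Y_M\|\rangle\ge\Psi_M-CM$. Conversely, a polynomial of degree at most $k$ obeys $|p(t)|\le\max(1,|t|/2)^k\max_{|t^*|\le2}|p(t^*)|$, which gives the upper bound $\Psi_M+CM$. Since $\Psi_M$ is subadditive, $\Psi=\lim\Psi_M/M$ exists, and

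$$\big|\Gamma_k-\tfrac N2\Psi(\Lambda)\big|\le C.\tag{7}$$

By Hadamard's three circles theorem $\Psi$ is convex in $\ln\Lambda$. It grows at most linearly in $\ln\Lambda$, because the minors have degree at most $(d-1)M$ in $z$. Hence $W_k=\lim\Gamma_k/\ln\Lambda$ exists, and so does $w_{N,k}=W_k-W_{k-1}$.

Next we bound $\Gamma_k$ from above. Write $\mathsf K_c=\sum_\mu\kappa_\mu\kappa_\mu^T$, where $\mu$ runs over $d-1$ *channels* of collision $c$, and give each channel its own variable $z_\mu$. A collision *precedes* a later one if they are joined by a time ordered sequence of collisions in which neighbors share a particle. A *chain* is a set of channels from distinct collisions, each of which precedes the next.

For an initial deviation $\xi$, the impulses $a_\mu=z_\mu\,\kappa_\mu\cdot x$ and the final deviation satisfy linear equations

$$a=\mathsf Z(\mathsf B\xi+\mathsf Ga),\qquad\mathsf Y_M\xi=\mathsf Y^0\xi+\mathsf Oa .$$

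Here $\mathsf Z=\mathrm{diag}(z_\mu)$, and $\mathsf B,\mathsf G,\mathsf O,\mathsf Y^0$ are computed from the dynamics at $z=0$. The response $\mathsf G_{\mu\mu'}$ of channel $\mu$ to an impulse in channel $\mu'$ vanishes unless the collision of $\mu'$ precedes that of $\mu$. In particular $\det(1-\mathsf{ZG})=1$. Restrict $\mathsf B,\mathsf O,\mathsf Y^0$ to any $k$ input and $k$ output directions. By Schur's formula the corresponding minor equals

$$\det\begin{pmatrix}1-\mathsf{ZG}&-\mathsf{ZB}\\ \mathsf O&\mathsf Y^0\end{pmatrix}=\sum_S\prod_{\mu\in S}(-z_\mu)\,\det\begin{pmatrix}\mathsf G_S&\mathsf B_S\\ \mathsf O_S&\mathsf Y^0\end{pmatrix},\tag{8}$$

where $S$ runs over sets of channels. In a permutation that contributes to the last determinant, every cycle passes through one of the $k$ border indices. Deleting these indices splits $S$ into at most $k$ chains. So the degree in $z$ is at most the largest number of channels that $k$ chains can cover. Let $\chi_k$ be the growth of that number per unit time. Since $\Psi(1)\le C$, we obtain

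$$\Gamma_k\le\chi_k\ln\Lambda+C.\tag{9}$$

For a lower bound we generalize the clock model. Place $m\le N/2$ tokens on distinct particles. When a particle with a token collides with one without, a point is scored and the token may leave with either particle. Other collisions score nothing and move no tokens. We call such a history a *relay*. Let $\rho_m$ be the growth per unit time of the best score, with all choices made in hindsight. Both $\chi_k$ and $\rho_m$ exist by subadditivity. For $m=1$ the best score is the largest watch reading, so $\rho_1=\chi_1=w_N$. We claim that

$$W_{(d-1)m}\ge(d-1)\rho_m .\tag{10}$$

The proof has three steps. We cut the product into scalar factors, show that no factor vanishes identically, and show that the factors are rarely small. Throughout, $k=(d-1)m$.

For the first step, call the $m$ successive collisions $(1,2),(3,4),\dots,(2m-1,2m)$ a *layer*. Let $\Omega$ be the following sequence of pairs: the list of all pairs repeated $m$ times, then three layers, then again the list repeated $m$ times. Divide the collisions into blocks of a fixed length $M_0\ge|\Omega|$, on which the constants may now depend. *Mark* the blocks that begin with $\Omega$. The middle one of the three layers in a marked block is a *gate*. The collisions between two successive gates form a *stretch*, which begins and ends with a layer.

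The distance to the next mark has an exponential tail, uniformly in the current $V$. For mean field rates this holds because the pairs are independent. For hard sphere rates, suppose that two velocities coincide, and let one of the two particles collide with a particle of different velocity. For almost every normal this raises the number of distinct velocities. Once all are distinct they almost surely remain so, and every sequence of pairs then has positive probability. So from any $V$ at the start of a block, the following block is marked with positive probability. This probability is continuous in $V$, hence bounded below.

Now delay each gate collision $c$ by a complex time $t_c$, leaving all other collision times fixed. This replaces $\mathsf T_c$ by

$$\mathsf F(-t_c)\mathsf T_c\mathsf F(t_c)=\mathsf R_c\left[1+z\begin{pmatrix}-t_c&-t_c^2\\1&t_c\end{pmatrix}\otimes\mathsf K_c\right].$$

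The term proportional to $z$ has rank $d-1$, so the minors have degree at most $2(d-1)$ in $t_c$. Extract the coefficient of this highest power for every gate collision. It arises only when all $k$ channels of each gate are used. The collisions of a gate involve disjoint pairs, so the gate is replaced by $z^k\mathsf E$, where

$$\mathsf E=\wedge^k\Big(\prod_c\mathsf R_c\;\mathsf J\Big),\qquad\mathsf J(x,y)=\Big(-\sum_c\mathsf K_cy,\;0\Big).$$

As $\mathsf J$ has rank $k$, the operator $\mathsf E$ has rank one. It does not depend on the times.

Let $\mathsf E_0,\dots,\mathsf E_J$ belong to the successive gates, and let $\mathsf Y^{(j)}$ be the map of the $j$-th stretch. Put $\Theta_j(z)=\mathsf E_j(\wedge^k\mathsf Y^{(j)})\mathsf E_{j-1}$. Because the $\mathsf E_j$ have rank one, the norm of the whole product factorizes. Cauchy's estimate on the circles $|t_c|=1/2$ then gives, for the map $\mathsf Y$ from the first gate to the last,

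$$\max_{|\tau_c|\le2}\|\wedge^k\mathsf Y(z,\tau)\|\ge e^{-CM}|z|^{k(J+1)}\,\frac{\prod_{j=1}^J\|\Theta_j(z)\|}{\prod_{j=1}^{J-1}\|\mathsf E_j\|}.\tag{11}$$

On the left we include the flight after the last gate. On the right we may choose any times $\tau_c\in[0,1]$ within each stretch.

For the second step, fix the pairs of a stretch. Take a best relay on it among those that score both end layers, $U_0$ and $U_1$, and let $S$ be the set of scored collisions. By Eq. (2), $\Theta$ is a rational function of the normals, the times, and the velocities before the first gate. We evaluate it at a special point, which need not obey $n\cdot v<0$:

$$v_i=(2i-N-1)\,e_1,\qquad n_c=\pm e_1.\tag{12}$$

All collisions are then head on and merely exchange velocities. Each of the $d-1$ transverse components of $(x,y)$ follows the same scalar dynamics in $\mathbb R^N\times\mathbb R^N$. In it a collision adds $z\theta_c\,b_c(b_c\cdot x)$ to $y$, where $\theta_c=-n_c\cdot v_c$ is a nonzero integer whose sign we may choose freely.

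It follows that $\Theta$ is a nonzero operator times $q(z)^{d-1}$. Here $q$ is the $m\times m$ minor of the scalar dynamics with inputs $(x,y)=(b_c,0)$ and outputs $b_c\cdot y$, where $b_c$ runs over the pairs of a layer. Apply Eq. (8) to $q$. In terms of the collision times $s_c$, the scalar response is $\mathsf G_{cc'}=(s_c-s_{c'})\,b_c\cdot b_{c'}$ for $c'<c$, and zero otherwise. The rows $U_0$ and the columns $U_1$ of $\mathsf G_S$ vanish. The term belonging to $S$ is therefore

$$\pm\,4^m\,z^{|S|}\prod_{c\in S}\theta_c\;\det\mathsf G[\,S\setminus U_0,\;S\setminus U_1\,].\tag{13}$$

To prove that this is not identically zero, it suffices to find real numbers $s_c$, in any order, for which $\dim\ker\mathsf G_S\le m$.

A vector $a$ in this kernel describes $N$ particles on a line, which start at rest at the origin and receive the impulses $a_cb_c$. The equation $\mathsf G_Sa=0$ says that at each $c\in S$ the two partners have a common position $X_c$. Make $S$ into a graph by joining the successive scored collisions of each particle. Give the edge between $c'<c$ the weight $g=1/(s_c-s_{c'})$, so that the velocity along it is $g\,(X_c-X_{c'})$.

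Follow the $N-m$ *holes*, that is, the absences of a token. Exactly one hole enters and leaves each scored collision, and at other collisions the holes stay where they are. Their routes therefore partition $S$ into paths of the graph. At the first vertex of each path $X_c=0$, since one partner has not yet moved.

Suppose that the $m$ particles which carry the tokens at the end have final velocity zero. At a vertex that is not the last of its path, each of the four flights is then either an edge of the graph or has velocity zero. Momentum conservation reads

$$\sum_{\text{edges }(c,c')}g\,(X_{c'}-X_c)=0.\tag{14}$$

This is a square system, because each path omits one equation and one unknown. Choose $s_c=j+\epsilon c$ on the $j$-th path, and multiply Eq. (14) by $\epsilon$. As $\epsilon\to0$ the edges between different paths drop out, while the edges within a path keep fixed positive weights. The matrix becomes block diagonal. Up to sign, each block is the Laplacian of a connected graph with one row and one column removed, which is nonsingular by Kirchhoff's matrix tree theorem.

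So for small $\epsilon>0$ we have $X=0$. The particle that leaves a scored collision with the token then has velocity zero both before and after it, whence $a=0$. Thus $m$ final velocities determine $a$, and $\dim\ker\mathsf G_S\le m$.

Other sets of the same size cannot cancel the term (13) for every choice of signs, since distinct sets give linearly independent functions of the signs of the $\theta_c$. For suitable signs $q$ therefore has degree at least $|S|$. Then, for some $p\ge(d-1)|S|$, the coefficient of $z^p$ in some entry of $\Theta$ is a nonzero polynomial in the times. It has degree at most $k$ in each $\tau_c$, so it is nonzero for some choice of $\tau_c\in\{0,1/k,\dots,1\}$. We fix $p$, the entry and these times. They depend only on the pairs in the stretch.

For the third step, let $l$ be the number of collisions in the stretch and its two gates. Multiply the chosen coefficient by $\prod_c(n_c\cdot v_c)^{d-1}$. This gives a polynomial $P$ in $V$ and the $l$ normals, of degree at most $Cl$ in each, and homogeneous in $V$. At the point (12), $k^{kl}P$ is a nonzero integer. After rescaling $V$ onto the velocity sphere, we have a point at which $|P|\ge e^{-Cl}$.

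A uniformly distributed point of a sphere is reached from a given point by turning through an angle $\varphi$ along a great circle. Given the circle, $\varphi$ has a bounded density. On the circle, a polynomial of degree $D$ is $e^{-iD\varphi}$ times a polynomial of degree at most $2D$ in $e^{i\varphi}$. Except with probability $CD\delta$, the point $e^{i\varphi}$ stays at distance $\delta\le1$ or more from all roots. By Eq. (6), the move then multiplies the modulus by at least $(\delta/3)^{2D}$.

For $l\le r$, apply this successively to $V$ and to each normal, with $\delta=e^{-r^2}$. The set where $|P|<e^{-Cr^4}$ thus has uniform measure at most $Cr^2e^{-r^2}$. There are at most $C^r$ sequences of pairs of length up to $r$, and the actual density of the record is at most $C^r$. Hence the probability that a given block is marked and starts a stretch with $|P|<e^{-Cr^4}$ is at most

$$Ce^{-r/C}+C^rr^2e^{-r^2},$$

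where the first term accounts for $l>r$. So the negative part of $\ln|P|$ has a finite mean. The same holds for the coefficient itself, because the $|n_c\cdot v_c|$ are bounded.

We can now average the logarithm of Eq. (11) over the circle $|z|=\Lambda$. For a polynomial $\sum_j a_jz^j$ of degree $D$, Jensen's formula implies that this average is at least $\ln|a_p|+p\ln\Lambda-D\ln2$. The collisions before the first gate and after the last change $\Psi_M$ by $o(M)$, because their number has an exponential tail and the inverse maps have finite logarithmic moments. Therefore

$$\Psi_M(\Lambda)\ge(d-1)\Big\langle\sum_{j=1}^J\big(|S_j|+m\big)\Big\rangle\ln\Lambda-CM-o(M).\tag{15}$$

Any relay can be altered to score all three layers of each mark. The first $m$ lists of pairs in $\Omega$ bring the tokens to particles $1,3,\dots,2m-1$, and the last $m$ lists return them to their routes. This loses at most $|\Omega|$ points per block. Equations (7) and (15) give $W_k\ge(d-1)(\rho_m-N|\Omega|/2M_0)$, and letting $M_0\to\infty$ proves Eq. (10).

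For $m=1$ we get $W_{d-1}\ge(d-1)w_N$, while Eq. (9) gives $w_{N,1}\le w_N$. As the exponents are ordered, this completes the proof of Eq. (3).

For $m=\lfloor N/2\rfloor$, every finite collision sequence has a relay that scores *every* collision. To see this, link two free flights if they end in the same collision, or if they begin in the same collision. The two kinds of link alternate, so the flights fall into paths and even cycles. Color these alternately red and blue, and let the red flights carry tokens. Every collision then has one token coming in and one going out. A path joining two initial flights has an odd number of links, so exactly one of the two is red. A path with only one initial flight can be colored either way. We can therefore make exactly $\lfloor N/2\rfloor$ initial flights red.

No alteration at the marks is needed in this case, and Eq. (15) applies with a fixed $M_0$. Counting all channels in Eq. (9) gives the opposite bound, so

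$$\tfrac12(d-1)N\ln\Lambda-C\le\Gamma_{k_0}\le\Gamma_{dN}\le\tfrac12(d-1)N\ln\Lambda+C.$$

This proves the sum rule in Eq. (4), and shows that the nonnegative exponents beyond $k_0$ are bounded. Moreover, a chain contains at most one of the $k_0$ channels of a gate. So $k_0-1$ chains miss a channel in every gate, and gates occur at a positive rate. Hence $W_{k_0-1}\le\chi_{k_0-1}<W_{k_0}$, which means $w_{N,k_0}>0$. This proves Eq. (4).

Four disks with mean field rates give a simple illustration. The six pairs form three classes, each consisting of two disjoint pairs. The collisions fall into runs within one class. These runs occur at rate $4/3$ and have length $j$ with probability $2\cdot3^{-j}$. The longest chain takes the more frequent pair of each run. The mean distance of a $j$-step simple random walk from the origin has generating function $t/[(1-t)\sqrt{1-t^2}]$, so the mean excess of that pair is $3/(2\sqrt2)$. With Eq. (4) we find $w_{4,1}=1+1/\sqrt2$ and $w_{4,2}=1-1/\sqrt2$, while $w_{4,3}=\dots=w_{4,8}=0$.

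We turn to Eq. (5). From here on the rates are mean field, so each pair collides at rate $1/(N-1)$, and constants depend only on $d$. Let $\gamma$ be the minimizer of $\phi(s)=(2e^s-1)/s$ on $s>0$. Then $w\gamma=w-1$ and $\phi''(\gamma)=w/\gamma$. Apply the implicit function theorem to $\theta^{-1}\mathrm{Im}\,\phi(\beta+i\theta)$ with $\theta=\pi/H$. For large $H$ it gives $\beta=\gamma+O(H^{-2})$ such that $u=\phi(\beta+i\pi/H)$ is real, with

$$u=w-\frac{(w-1)\pi^2}{2(\gamma H)^2}+O(H^{-4}).\tag{16}$$

The function $f(h)=e^{\beta h}\sin(\pi h/H)$ then satisfies

$$-uf'(h)+2f(h+1)-f(h)=0.\tag{17}$$

To bound $\chi_k$, start from a collision and follow all paths forward in time, a path leaving each collision with either partner. Give a path the *height* $1+j(t)-ut$, where $j(t)$ counts its further collisions. At rate one, each path is replaced by two that are one unit higher. Freeze a path when its height reaches $0$ or exceeds $H-2$. By Eq. (17), the sum of $f$ over all paths is a nonnegative martingale. This uses only linearity, so it does not matter that different paths may meet.

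The sum starts at $2f(1)\le C/H$, and a path frozen at the top contributes at least $e^{\beta H}/CH$. So the top is reached with probability at most $Ce^{-\beta H}$. No path stays unfrozen forever, since an interval of length $H/u$ without any collision eventually occurs. Call a collision *good* if some path from it keeps a positive height for a time $t_0$. For $t_0$ large enough, depending on $N$ and $H$, a collision is good with probability at most $Ce^{-\beta H}$.

Now take a chain in the time interval $[0,t]$. Let $X(s)$ be the number of its elements up to time $s$, minus $us$. For each level between $0$ and $X(t)$, consider the last jump of $X$ across that level. After this jump, $X$ stays above its new value minus one. So the collision at the jump is good, unless it occurs after $t-t_0$. One jump serves an interval of levels of length at most one. The chain therefore has at most $ut$ elements besides those that are good or late. Since a collision has only $d-1$ channels,

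$$W_k\le\chi_k\le ku+CNe^{-\beta H}.$$

Letting $H\to\infty$ gives $W_k\le kw$. Choosing instead $\gamma H=L+3\ln L$ gives

$$w_{N,k}\le\frac{W_k}k\le w-\frac{(w-1)\pi^2}{2(L+3\ln L)^2}+\frac C{L^3}.\tag{18}$$

To bound $\rho_m$ from below we construct a relay. Form $m$ disjoint teams of $Q$ particles, and call the remaining particles the pool. A team member is either active or idle. When an active member collides with a pool particle, we *count* that collision. The pool particle joins the team as an active member, and an idle member returns to the pool. Each active member has counted collisions at the constant rate

$$\eta=\frac{N-mQ}{N-1}\ge1-\frac{mQ}N .$$

Tracing back one active member of each team gives a relay that scores every counted collision on these $m$ lines. It is therefore enough to study one team, with time rescaled so that this rate is one.

The team works in rounds, each starting from one active member. It first grows to $Q_0$ active members, which takes a mean time of at most $1+\ln Q_0$. All of these are given height $1$, and the round continues for a time $H^4$. Heights decrease at speed $u$, and a counted collision replaces height $h$ by two heights $h+1$. A member becomes idle when its height leaves $(0,H)$. For $H-1<h<H$ we also make it idle at the extra rate $2|f(h+1)|/f(h)$.

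The round fails, and stops early, if the number of active members reaches $Q$ or is about to reach zero. At the end of any round, one of the last active members starts the next. We take

$$Q_0=\lceil H^9e^{\beta H}\rceil,\qquad Q=\lceil H^7\rceil Q_0 .$$

To estimate the probability of failure, run the second part of a round without the limit $Q$. The extra rate was chosen so that, by Eq. (17), the sum $Z$ of $f$ over the active members is a martingale. Its initial value $Q_0f(1)$ is of order $Q_0/H$.

Let $I$ be the mean total time spent active by all members, which is also the mean number of counted collisions. The mean number of flights between counted collisions is at most $Q_0+2I$. As $u>4$ for large $H$, each such flight spends a time of at most $1/8$ at heights within $1/4$ of $0$ or $H$. At all other heights $f\ge1/(2H)$. Hence

$$I\le\tfrac18(Q_0+2I)+2H\cdot H^4Q_0f(1),\qquad\text{so}\qquad I\le CH^4Q_0 .$$

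By Markov's inequality the limit $Q$ is reached with probability at most $CH^{-3}$.

For $0<h<H-1$ one has $f(h+1)\le C(f(h)+1)$, and $|f|\le Ce^{\beta H}$ on $[0,H+1]$. So a member at height $h$ adds to the variance of $Z$ at a rate of at most $Ce^{\beta H}(f(h)+1)$. This includes the contribution $2|f(h+1)|f(h)$ of the extra rate. The final variance is therefore at most $Ce^{\beta H}H^4Q_0$. By Chebyshev's inequality the team dies out with probability at most $Ce^{\beta H}H^6/Q_0\le CH^{-3}$.

In a successful round the survivor has positive height, so its line has gained more than $uH^4-1$ counted collisions. The rounds are independent and identically distributed, and the renewal theorem gives

$$\frac{\rho_m}m\ge\eta\,\frac{(1-CH^{-3})(uH^4-1)}{H^4+1+\ln Q_0}\ge\eta\,(u-CH^{-3}).$$

Put $L'=\ln(N/m)$ and $\gamma H=L'-20\ln L'$. Then $mQ/N\le CL'^{-4}$, and Eqs. (10) and (16) give, for $k'=(d-1)m$,

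$$\frac{W_{k'}}{k'}\ge w-\frac{(w-1)\pi^2}{2L'^2}-\frac{C\ln L'}{L'^3}.\tag{19}$$

Finally take $m=k\lceil L\rceil$, so that $L'=L-O(\ln L)$. The exponents are ordered and $W_k\le kw$, so

$$w_{N,k}\ge\frac{W_{k'}-W_k}{k'-k}\ge w-\frac{k'}{k'-k}\left(w-\frac{W_{k'}}{k'}\right).$$

Since $k'/(k'-k)=1+O(1/L)$, Eqs. (18) and (19) now prove Eq. (5).

Equation (5) says that, to this accuracy, the $k$-th exponent of $N$ particles equals the largest exponent of $N/k$ particles. The slow convergence with $N$ found in Ref. [3] and the steepness of the top of the spectrum are thus the same effect. Every $k=o(N)$ has the limiting coefficient $w$. Inverting Eq. (5), for small $\delta$ and all sufficiently large $N$,

$$\frac1N\,\#\{k:\ w_{N,k}>w-\delta\}=\exp\left[-\pi\sqrt{\frac{w-1}{2\delta}}+O\!\left(\ln\frac1\delta\right)\right].$$

The sum rule in Eq. (4) agrees with the known leading term of the Kolmogorov-Sinai entropy [1]. What is new is that only about a quarter of the positive exponents contribute to that term for many disks, and about a third for many spheres. Taniguchi and Morriss [10] saw a sharp bend in computed spectra of dilute, quasi-one-dimensional disk systems, and estimated its position with a model of randomly placed bricks. Equation (4) proves a separation into two scales for the well mixed gas. De Wijn and Van Beijeren [11] calculated the full spectrum of the many-dimensional Lorentz gas, in which every positive exponent carries the logarithm. They pointed out that their method relies on an isotropy that a gas of moving particles lacks. De Wijn [12] compared the hard sphere spectrum with that of billiards with cylindrical scatterers. We know of no earlier derivation of the number $k_0$, or of Eq. (5) for $k>1$.

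Several of our tools are borrowed. The $\ln^{-2}$ shift of a front speed, and the sine profile behind it, are due to Brunet and Derrida [13]. Bérard and Gouéré [14] proved that shift for a branching random walk with selection, using ideas of Pemantle [15] and of Gantert, Hu and Shi [16]. Our count of good collisions adapts their argument. Our moment estimates for the sine martingale follow the approach of Berestycki, Berestycki and Schweinsberg [17]. The relation between minors and families of paths goes back to Lindström [18] and, for nilpotent matrices, to Gansner [19]. Bounding Lyapunov exponents through complex parameters is an idea of Herman [20].

In summary, the low density law for the largest exponent extends to a branch of exactly $(d-1)\lfloor N/2\rfloor$ exponents, whose upper edge is governed by the same front as the clock model. The results have three limitations. The Stoßzahlansatz is assumed, and is not derived from the deterministic motion. The limit $\tilde n\to0$ is taken at fixed $N$, before $N$ becomes large. Equation (5) is proved for mean field rates only. For hard sphere rates we expect the same form with the constants of the velocity dependent front of Ref. [5], but we have not proved this.

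---

[1] H. van Beijeren, J. R. Dorfman, H. A. Posch and Ch. Dellago, Phys. Rev. E **56**, 5272 (1997).

[2] A. S. de Wijn and H. van Beijeren, Phys. Rev. E **70**, 016207 (2004).

[3] R. van Zon, H. van Beijeren and Ch. Dellago, Phys. Rev. Lett. **80**, 2035 (1998).

[4] N. S. Krylov, *Works on the Foundations of Statistical Physics* (Princeton University Press, 1979).

[5] R. van Zon, H. van Beijeren and J. R. Dorfman, in *Hard Ball Systems and the Lorentz Gas*, edited by D. Szász (Springer, 2000); arXiv:chao-dyn/9909034.

[6] R. van Zon and H. van Beijeren, J. Stat. Phys. **109**, 641 (2002).

[7] M. Kac, in *Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 3 (1956), p. 171.

[8] Ch. Dellago and H. A. Posch, Physica A **240**, 68 (1997).

[9] Ch. Dellago, H. A. Posch and W. G. Hoover, Phys. Rev. E **53**, 1485 (1996).

[10] T. Taniguchi and G. P. Morriss, arXiv:nlin/0304028 and arXiv:nlin/0502032.

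[11] A. S. de Wijn and H. van Beijeren, arXiv:nlin/0404034.

[12] A. S. de Wijn, arXiv:nlin/0504032.

[13] É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).

[14] J. Bérard and J.-B. Gouéré, Commun. Math. Phys. **298**, 323 (2010).

[15] R. Pemantle, Ann. Appl. Probab. **19**, 1273 (2009).

[16] N. Gantert, Y. Hu and Z. Shi, Ann. Inst. H. Poincaré Probab. Stat. **47**, 111 (2011).

[17] J. Berestycki, N. Berestycki and J. Schweinsberg, Ann. Probab. **41**, 527 (2013).

[18] B. Lindström, Bull. London Math. Soc. **5**, 85 (1973).

[19] E. R. Gansner, SIAM J. Algebraic Discrete Methods **2**, 429 (1981).

[20] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
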